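# A Tricritical Point on the Boundary of the Zero-Momentum Phase of a Spin-Orbit Coupled Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the order of the direct transition between the stripe and zero-momentum phases of a Raman coupled spin-1/2 condensate, within Gross-Pitaevskii theory and with no ansatz for the wave function. The transition is usually described as first order at all densities. For $g_{ss}n>2E_r$ we prove that it is first order if $\sqrt{2g_{dd}n}<2\sqrt{E_r}+\sqrt{\hbar\Omega_c}$, and continuous otherwise. The phase diagram therefore contains a tricritical point distinct from the known meeting point of the three phases. Its position is independent of $g_{ss}$ and satisfies $6.37<g_{dd}n/E_r<7.4$. Two-sided bounds show that at high density $\hbar\Omega_c$ tends to $\pi^2E_r/4$ rather than to the variational value $2E_r$.

**Keywords:** Spinor condensates; Spin-orbit coupling; Supersolidity; Commensurate-incommensurate transitions.

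## 1. Introduction

Since spin-orbit coupling was first engineered in a Bose-Einstein condensate [1], the competition between the stripe, plane-wave and zero-momentum (ZM) phases has been studied intensively. The subject is reviewed by Recati and Stringari [2]. At zero detuning and for equal intraspecies couplings, the mean-field energy is

$$E=\int d\mathbf r\left[\Psi^\dagger\left(\frac{(p_x-\hbar k_0\sigma_z)^2+p_\perp^2}{2m}-\frac{\hbar\Omega}{2}\sigma_x\right)\Psi+\frac{g_{dd}}2(\Psi^\dagger\Psi)^2+\frac{g_{ss}}2(\Psi^\dagger\sigma_z\Psi)^2\right].\tag{1}$$

With $n$ the mean density and $E_r=\hbar^2k_0^2/2m$, we use the parameters

$$\omega=\frac{\hbar\Omega}{4E_r},\qquad D=\frac{g_{dd}n}{2E_r}>0,\qquad S=\frac{g_{ss}n}{2E_r}.$$

In [2] the ZM phase is assigned to the region $\omega>1-S$, and the boundary of the stripe phase is given for $D,S\ll1$ [3]. We consider $S>1$, where the plane-wave window is closed and the ZM state gives way directly to a modulated one at some coupling $\omega_c$. For this transition the two-plane-wave ansatz of Li, Pitaevskii and Stringari [4] gives (their Eq. 14)

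$$\omega_{\rm var}=\Big(1+\sqrt{D/(D+2)}\Big)^{-1}\tag{2}$$

and predicts a discontinuous jump. Higher harmonics [5,6] and correlations [7] have since been studied, but the direct transition is still described as first order [6,8].

We prove the following statements for every $S>1$.

**Order of the transition.** The transition is continuous if

$$\sqrt D\ge1+\sqrt{\omega_c},\tag{3}$$

and it is first order otherwise.

**Position of the transition.** For $D\ge3$ the value of $\omega_c$ is independent of $S$, and

$$\frac{\pi^2}{16}\le\omega_c\le\frac{\pi^2}{16}\,\frac D{D-1}.\tag{4}$$

**Tricritical point.** Condition (3) holds exactly for $D\ge D_t$, where $D_t$ is independent of $S$ and $(1+\pi/4)^2\le D_t<3.7$.

The physical picture has precedents. If the density and polarization are frozen, the relative phase obeys a sine-Gordon model whose solitons are the Son-Stephanov walls [9]. The number $\pi^2/16$ is then Dzyaloshinskii's threshold for the soliton lattice [10]. Related reductions for condensates appear in [11,12]. It is also known from charge-density waves and helimagnets that solitons with oscillating tails attract and can make a transition first order [13–15], and tricritical points have been located numerically in helimagnets [16].

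Condition (3) is the condition for non-oscillating tails, so that idea is not new here. An analysis of tails, however, cannot exclude a competing stripe of short period or with a local polarization. Our contribution is to exclude all competitors in the compressible spinor problem.

## 2. Symmetries and the reduced functional

We measure $x$ in units of $1/2k_0$ and write

$$\Psi_{\uparrow,\downarrow}=\sqrt{n/2}\,(P\pm iQ),\qquad u=|P|^2+|Q|^2,\qquad P^*Q=Y+iZ .$$

The density is $nu$ and the spin density is $s_z=-2nZ$. The kinetic energy density along $x$ is $nE_r(|2P'+Q|^2+|2Q'-P|^2)$. After an integration by parts, the integrand of (1) is $nE_r[4L+(1-2\omega+2D)u-D]$ plus non-negative transverse gradient terms, where

$$L=|P'|^2+|Q'|^2+2\,{\rm Re}(Q^*P')+V,\qquad V=\omega|Q|^2+\frac D4(u-1)^2+SZ^2.\tag{5}$$

Thus $L$ is the excess grand potential over the ZM state $|P|=1$, $Q=0$, at the chemical potential of that state.

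Let $e(\omega)\le0$ be the infimum of the mean $\langle L\rangle$ over periodic functions of $x$ of arbitrary period. Three-dimensional configurations cannot do better, since the bound applies on every line parallel to $x$. The function $e$ is concave and non-decreasing, and $\omega_c$ is the smallest coupling at which it vanishes.

The threshold is the same at fixed atom number. Indeed, a configuration with $\langle L\rangle<0$ can fill a small fraction of the volume, and the atom number can be restored at a cost quadratic in that fraction.

The slope of $e$ is the mean of $|Q|^2$. The transition is **first order** if $e'(\omega_c^-)>0$ and **continuous** if $e'(\omega_c^-)=0$. At fixed atom number, the first case corresponds to the usual phase coexistence.

Three elementary bounds will be needed:

$$\omega_c\le1,\qquad \omega_c\ge\pi^2/16>0.61,\qquad \sqrt D+\sqrt{\omega_c}>1.\tag{6}$$

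The first follows from $L\ge(\omega-1)|Q|^2+D(u-1)^2/4$. For the second, take $(P,Q)=(\cos\psi,\sin\psi)$ with $\psi'=\sqrt\omega\sin\psi$. This wall has $\int L\,dx=4\sqrt\omega-\pi$, so a dilute array of walls has negative energy when $\omega<\pi^2/16$. The third holds because (2) comes from a trial state, whence $\sqrt{\omega_c}\ge\omega_c\ge\omega_{\rm var}>1-\sqrt D$.

Besides being invariant under a common phase rotation, $L$ has the mirror symmetry $(P,Q)(x)\to(P^*,-Q^*)(-x)$. Up to a phase, the mirror fixes every point of the surface $Y=0$.

Finally, multiplying the Euler-Lagrange equations by $P^*$ and $Q^*$ gives

$$\tfrac12u''=|P'|^2+|Q'|^2-{\rm Re}(P^*Q'-Q^*P')+\omega|Q|^2+\tfrac D2u(u-1)+2SZ^2 ,\tag{7}$$

or, equivalently,

$$(u'/2+Y)'=L+\tfrac D4(u^2-1)+SZ^2.\tag{8}$$

The right side of (7) is at least $-u/4+Du(u-1)/2$. Periodic solutions therefore obey $u\le1+1/(2D)$, and the field equations then bound their derivatives independently of the period.

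## 3. Configurations of zero excess energy

We regard a configuration as a path in the $(P,Q)$ space, with action $\int L\,dx$. The tools of this section are adapted from Aubry-Mather and weak KAM theory [17,18]. Unless stated otherwise $\omega=\omega_c$, and $c,C$ denote positive constants.

### 3.1 Calibrations

A *calibration* is a locally Lipschitz, phase-invariant function $F(P,Q)$ such that $L\ge2F'$ along every path, where $F'=dF/dx$. By completing the square, this is equivalent to

$$|\nabla_PF-Q|^2+|\nabla_QF|^2\le V\quad\text{almost everywhere}.\tag{9}$$

Since (9) is convex in $\nabla F$, mollification extends it to paths along which $F$ is not differentiable.

A path is *calibrated* if $L=2F'$ along it. Such a path minimizes the action between any two of its points, with the length of the $x$ interval left free. It therefore solves the field equations, with

$$|P'|^2+|Q'|^2=V.\tag{10}$$

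There exists a calibration that vanishes on $Y=0$. To see this, note first that a path closed up to a phase has non-negative action, since it can be repeated many times and then closed at bounded cost. A path with both ends on $Y=0$ also has non-negative action, since it can be joined to its mirror image. It then suffices to define $2F(X)$ as the infimum of the action from the surface $Y=0$ to the point $X$.

### 3.2 Neighbourhood of the zero-momentum state

Let $\rho^2=|Q|^2+(u-1)^2$ and

$$F_1=\frac{\sqrt D}{2(\sqrt D+\sqrt\omega)}\,(u-1)\,Y .$$

Choose the phase so that $P=1+\xi$ is real, and put $Q=q+i\zeta$. To second order, the two sides of (9) for $F_1$ are

$$\frac{D\xi^2+\omega q^2}{(\sqrt D+\sqrt\omega)^2}+\zeta^2\qquad\text{and}\qquad D\xi^2+\omega q^2+(\omega+S)\zeta^2 .$$

By (6) there is then an $\eta>0$ such that, for all $\omega$ near $\omega_c$,

$$L\ge2F_1'+c\rho^2\qquad\text{wherever }\rho\le\eta.\tag{11}$$

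In particular, the ZM state has no soft-mode instability at $\omega_c$.

### 3.3 Calibrated paths and the order of the transition

Fix a calibration $F$. We call a path *critical* if it is bounded, calibrated on the whole line, and different from the ZM state.

**(i) A critical path exists.** Take $\omega_j\uparrow\omega_c$ and periodic minimizers with $\langle L_{\omega_j}\rangle\le e(\omega_j)/2<0$. Let $m_j$ be the fraction of the period in which $\rho>\eta$. Equation (11) gives $m_j>0$ and $\langle\rho^2\rangle\le Cm_j$. Hence

$$0\le\langle L_{\omega_c}\rangle=\langle L_{\omega_j}\rangle+(\omega_c-\omega_j)\langle|Q|^2\rangle=o(m_j).\tag{12}$$

The function $L_{\omega_c}-2F'$ is non-negative and has mean $o(m_j)$. Averaging over the set where $\rho>\eta$, we find points $x_j$ in that set with $\int e^{-|x-x_j|}(L_{\omega_c}-2F')\,dx\to0$. After translation by $x_j$, a subsequence converges to a critical path.

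**(ii) If the transition is first order, a recurrent critical path exists.** Recurrent means that $(P,Q,P',Q')$ returns arbitrarily close to each of its values as $x\to\pm\infty$.

In this case $e(\omega_j)\le-c(\omega_c-\omega_j)$, so (12) gives $\langle|Q|^2\rangle\ge c/2$. The distributions of $(P,Q,P',Q')$ along the minimizers converge, along a subsequence, to a compactly supported invariant measure. Under this measure $L$ has zero mean and $|Q|^2$ has positive mean. The non-negative quantity $\int_{-T}^{T}(L-2F')\,dx$ then has zero mean for every $T$, so almost every orbit is calibrated. Poincaré's recurrence theorem gives the claim.

**(iii) If a critical path has $\inf\rho>0$, the transition is first order.** The mean of $L$ tends to zero on long segments of the path. Since $L\ge D(u-1)^2/4-|Q|^2$, the mean of $|Q|^2$ stays above a positive constant. Closing these segments gives $e(\omega)\le-c(\omega_c-\omega)$.

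## 4. First-order transition at low density

Assume that (3) fails. The real parts of the field equations, linearized about the ZM state, are

$$\xi''+q'=D\xi,\qquad q''-\xi'=\omega q .\tag{13}$$

Their solutions $e^{\kappa x}$ have

$$2\kappa=\pm\sqrt{(\sqrt D+\sqrt\omega)^2-1}\pm\sqrt{(\sqrt D-\sqrt\omega)^2-1}.$$

By (6), the first root is real and the second imaginary, and neither vanishes. Thus $q$ has zeros in every solution that is bounded on a half-line.

Take $F$ vanishing on $Y=0$, and a critical path. By (iii) it suffices to prove $\inf\rho>0$.

Suppose instead that $\rho(x_j)\to0$. By (10), $|\rho'|\le C\rho$, so $|x_j|\to\infty$. Reflecting both the path and $F$ if necessary, we may assume $x_j\to-\infty$. Put $\eta_j=\sqrt{\rho(x_j)}$, and let $t_j$ be the first point after $x_j$ at which $\rho=\eta_j$. Then $t_j-x_j\to\infty$.

Fix the phase by $P(t_j)>0$. A subsequence of $(P-1,Q)(t_j+x)/\eta_j$ converges to a solution of the linearized equations. Its components $\xi,q,\zeta$ are bounded for $x\le0$ and do not all vanish at $x=0$. If $(\xi,q)\equiv0$, set $x_*=0$. Otherwise let $x_*\le0$ be a zero of $q$. In both cases

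$$Y(t_j+x_*)=o(\eta_j),\qquad\int_{x_j}^{t_j+x_*}\rho^2\,dx\ge c\,\eta_j^2 .$$

Since $L=2F'$, Eq. (11) shows that $F-F_1$ increases by at least a constant times $\eta_j^2$ over this interval. On the other hand, $F$ and $F_1$ vanish on $Y=0$ and have gradients $O(\rho)$, so $|F-F_1|\le C\rho|Y|$. This is $o(\eta_j^2)$ at both ends, a contradiction.

The transition is therefore first order.

## 5. Continuous transition at high density

### 5.1 Absence of spin polarization

We first show that, for $D\ge3$, the threshold is decided by real fields $(P,Q)=(p,q)$.

Let $\omega_r$ be the threshold for real fields. The trial wall of Section 2 is real, so $0.61<\omega_r\le\omega_c\le1$. In this subsection $\omega=\omega_r$.

We call a locally Lipschitz function on the quadrant $p,q\ge0$ *admissible* if it vanishes on both axes and satisfies

$$(F_p-q)^2+F_q^2\le\omega q^2+\tfrac D4(u-1)^2\quad\text{a.e.}\tag{14}$$

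The construction of Section 3.1, applied to real paths, provides such a function. We shall modify it so that

$$\tilde F(P,Q)=\cos\Delta\;F(|P|,|Q|),\qquad\Delta=\arg(P^*Q),$$

is a calibration of the full problem, even at $S=1$.

**Notation.** Set $(p,q)=\sqrt u\,(\cos\psi,\sin\psi)$ and

$$\tau=\sin^2\psi,\qquad y=1-u,\qquad d^2=\frac{Dy^2}{4u},\qquad v=\sqrt{\omega\tau+d^2}.$$

For a number $w$, let $\nu=1-2w$, $\beta_w=w+\nu\tau$, and

$$R(w,\theta)=w^2+\nu\tau-\theta\tau(1-\tau)-v^2=\beta_w^2+(\nu^2-\theta)\tau(1-\tau)-v^2 .$$

Writing (14) in polar coordinates gives two facts.

- Every admissible function obeys $F_\psi/u\le v-\tau$.
- A function $w(u)pq$ satisfies (14) exactly where $R(w,\theta)\le0$, with $\theta=\nu^2-[\partial_u(u\nu)]^2$.

For $\tilde F$, the left side of (9) equals

$$\cos^2\Delta\,\big[(F_p-q)^2+F_q^2\big]+\sin^2\Delta\,\big[(F/p-q)^2+F^2/q^2\big].$$

Since $Z=pq\sin\Delta$, it suffices that the ratio $w=F/pq$ obey

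$$R(w,u)=(w-\tau)^2+y\tau(1-\tau)-v^2\le0.\tag{15}$$

**Truncation from above.** The function $pq/2$ satisfies (14) where $v\ge1/2$. Where $v<1/2$, integration from $\psi=0$ at fixed $u$ gives, for every admissible function,

$$F/u\le\tfrac12\sin\psi\cos\psi-(\tfrac12-v)\psi\le v\sin\psi\cos\psi.\tag{16}$$

Hence $\min(F,pq/2)$ is admissible.

**A lower bound.** Integration from $\psi=\pi/2$ gives, for any constant $w$,

$$(F-wpq)/u\ge\int_\psi^{\pi/2}(\beta_w-v)\,d\psi'.\tag{17}$$

We claim that $F\ge wpq$ at any point where, for some $\theta$,

$$w<\tfrac12,\quad\tau\ge\tfrac13,\quad R(w,\theta)\ge0,\quad\Gamma\equiv\nu-\omega-\tfrac25\big(1+\tfrac23\tau\big)\nu^2+\tfrac53\theta\tau\ge0.\tag{18}$$

Put $\epsilon=\pi/2-\psi$. The mean of $\cos^2\psi'/\cos^2\psi$ over the range of (17) is $\int_0^1\sin^2(t\epsilon)\,dt/\sin^2\epsilon$. This increases with $\epsilon$, and at $\epsilon=\pi/3$ it equals $2/3-\sqrt3/(2\pi)<2/5$. The mean of $\sin^2\psi'$ is therefore at least $\tau_1=(3+2\tau)/5>1/2$.

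As a function of $\sin^2\psi'$, the integrand is convex and is negative at $1/2$. It is non-negative at $\tau_1$, because $\beta_w(\tau_1)>0$ and

$$\beta_w(\tau_1)^2-v(\tau_1)^2=R(w,\theta)+\tfrac35(1-\tau)\Gamma .$$

It thus stays non-negative beyond $\tau_1$, and Jensen's inequality proves the claim.

**Application of the lower bound.** Define

$$w_*=-y/4\quad(u<1),\qquad w_*=(u-1)/(2u)\quad(u\ge1).$$

Consider a point where $w_*<\tau$ and $R(w_*,u)>0$. We show that $R(\cdot,u)$ then has a smaller root $w_->w_*$, and that every admissible function obeys

$$F\ge w_-pq.\tag{19}$$

For $u<1$,

$$0<uR(w_*,u)\le q^4-\omega q^2+\tfrac32q^2y-\tfrac{11}{16}y^2\le\tfrac{20}{11}q^4-\omega q^2 .$$

For $u\ge1$, Eq. (15) gives $0<\tau^2-\omega\tau$. In both cases $q^2>11\omega/20>1/3$, and both $\tau$ and $u$ exceed $1/3$. Consequently

$$R(\tfrac25,u)\le\tfrac4{25}-0.41\,\tau-\tfrac13(1-\tau)<0 .$$

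Since $R(\cdot,u)$ decreases for $w\le\tau$, its smaller root lies in $(w_*,2/5)$. At this root $1/5<\nu<4/3$. Taking $\theta=u$, we find $\Gamma\ge\nu-\frac23\nu^2-\frac1{12}>0$. Thus (18) holds, which proves (19).

**Truncation from below.** We check that $F\ge w_*pq$ wherever $w_*pq$ violates (14). There are three cases.

1. For $u>1$, $u\nu$ is constant, and a violation means $\beta_{w_*}>v$. The difference $\beta_{w_*}-v$ is convex in $\tau$ and non-positive at $\tau=0$. The whole integrand of (17) is therefore positive.

2. For $y>1/3$, one has $\theta=\frac34(1-y^2)\ge u$. A violation implies $R(w_*,u)>0$, and (19) applies.

3. For $0<y\le1/3$, again $\theta=\frac34(1-y^2)$. The function $R(w_*,\theta)$ is convex in $\tau$ and negative at $\tau=0$. At $\tau=1/3$ it is at most $-0.036+y/6-y^2/2<0$. A violation thus requires $\tau>1/3$. Since $w_*^2\le d^2$, it also requires $\nu-\omega>\theta(1-\tau)$. Then $\Gamma>(1+\frac23\tau)(\theta-\frac25\nu^2)>0$, because $\theta\ge2/3$ and $\nu\le7/6$. So (18) applies.

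We may consequently replace $F$ by the admissible function $\max\{\min(F,pq/2),\,w_*pq\}$, whose ratio satisfies $w_*\le w\le1/2$.

**Verification of (15).** Suppose first that $w<\tau$. Then either $R(w,u)\le R(w_*,u)\le0$, or (19) gives $R(w,u)\le R(w_-,u)=0$.

Suppose next that $w\ge\tau$. For $v\ge1/2$ we have $R(w,u)\le R(1/2,u)\le0$. For $v<1/2$, Eq. (16) gives $\tau\le w\le v$, so

$$R(w,u)\le R(v,u)=\tau(1-2v-p^2).$$

Put $y_+=\max(y,0)$. Here $\tau^2\le\omega\tau$ and $y_+^2\le4d^2/3$, so $(\tau+y_+)^2\le8v^2/3$. Hence $p^2\ge1-\tau-y_+\ge1-2v$, which completes the verification.

**Consequences.** We have shown that, at $\omega=\omega_r$,

$$L\ge2\tilde F'+(S-1)Z^2 .\tag{20}$$

Thus $\omega_c=\omega_r$ for every $S>1$, and every path calibrated by $\tilde F$ has $Z\equiv0$.

Where $u>0$, such a path has the form $e^{i\alpha(x)}(p,q)$. The phase adds $u\alpha'^2$ to $L$ without changing $\tilde F$, so it must be constant. By uniqueness for the field equations, the whole path is real up to a constant phase.

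### 5.2 Absence of a coexisting stripe

Assume now that (3) holds, which implies $D>3$. Suppose the transition were first order. By (ii) and Section 5.1, there would be a real recurrent critical path. With

$$A=\tfrac12\sqrt D\,(u-1),\qquad B=\sqrt\omega\,q,$$

it would obey

$$p''+q'=\sqrt D\,Ap,\qquad q''-p'=\omega q+\sqrt D\,Aq,\qquad p'^2+q'^2=A^2+B^2=V>0.\tag{21}$$

We show that this path has $u<1$ everywhere, and then derive a contradiction.

**Decomposition into arcs.** Equations (21) give $(pq'-qp'-u/2)'=\omega pq$. A recurrent path therefore cannot remain in one open quadrant on a half-line. The path is analytic and does not lie along an axis, so it consists of finite arcs, each inside a quadrant and ending on the axes. By symmetry we may place any given arc in the first quadrant.

Along the arc, $F'=V+qp'$. If the arc started on $p=0$, then initially $F'>qp'/2=(pq/2)'$, contradicting $F\le pq/2$. It therefore starts at a point $(p_0,0)$, with $p_0>0$ and $p_0\ne1$.

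**A separating curve.** Set $\lambda=\sqrt{\omega/D}\le1/2$ and

$$\Theta(p)=\frac1\lambda\int_1^p(t^2-1)\,e^{(p-t)/\lambda}dt,\qquad I=e^{-p/\lambda}\,[q^2-\Theta(p)].$$

The function $\Theta$ is positive for $p\ge0$, except at $p=1$, and satisfies $\lambda\Theta'=p^2+\Theta-1$. It follows that

$$I'=-\frac2{\sqrt\omega}\,e^{-p/\lambda}J,\qquad J=Ap'-Bq'.$$

Where $J=0$, Eqs. (21) give $(p',q')=\pm(B,A)$ and

$$J'=V\big(\sqrt D\,p-\sqrt\omega\mp1\big).\tag{22}$$

**No arc starts at $p_0>1$.** Otherwise, consider the closure of the orbit in phase space, restricted to $p\ge1$. On this compact set $I$ has a negative minimum. The minimum lies at $p>1$, because $I\ge0$ at $p=1$. The solution through that point has $I'=0$ and $I''\ge0$. But (3) and (22) give $I''<0$ for both signs.

**An arc starting at $p_0<1$ has $u<1$.** On $[0,1)$ the integral defining $\Theta$ gives $\Theta<1-p^2$, and hence $\Theta'<0$. The curve $q^2=\Theta(p)$ is thus a graph $p=b(q)$ inside the unit circle, ending at $(1,0)$. Let $A_b(q)\le0$ be the value of $A$ on it.

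In the region $0\le p\le b(q)$, define $G$ by $G(p,0)=0$ and

$$G_p=(1-\sqrt\omega)\,q,\qquad G_q=|A_b|-(1-\sqrt\omega)(b-p).$$

The mixed derivatives agree, and $G_p-q=-B$. So $G$ satisfies (14) strictly for $p<b$, provided that

$$|G_q|<|A|=|A_b|+\tfrac12\sqrt D\,(b^2-p^2).$$

The inequality $G_q<|A|$ is immediate. For $-G_q<|A|$ we use $1-\sqrt\omega<0.22$. If $b\ge1/2$, it follows from $\frac12\sqrt D\,(b+p)>0.22$. If $b<1/2$, then

$$|A_b|=\sqrt D\int_b^1t\,e^{(b-t)/\lambda}dt\ge\sqrt D\int_0^\lambda t\,e^{-1}dt>\frac{0.1}{\sqrt D},$$

whereas $0.22\,(b-p)-\frac12\sqrt D\,(b-p)^2<0.025/\sqrt D$.

The curve $p=b(q)$, traversed from $(1,0)$ with velocity $-(B,A)$, has $L=2G'$. Hence $G\ge F$ on this curve. If our arc first reached the curve at a point $X$, its action up to $X$ would exceed $2G(X)\ge2F(X)$. That is impossible for a calibrated arc starting on the axis. The arc therefore stays in $p<b(q)$, where $u<1$.

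**Conclusion.** Along the critical path, $\int L\,dx$ is bounded. By (8), so is $\int(1-u^2)\,dx$. This is impossible for a recurrent path with $u<1$ everywhere. The transition is therefore continuous.

**Nature of the onset.** Any configuration with $\langle L_\omega\rangle<0$ satisfies

$$\frac D4\langle(u-1)^2\rangle\le\langle|Q|^2\rangle\le\frac{|e(2\omega-\omega_c)|}{\omega_c-\omega},$$

and the right side tends to zero as $\omega\uparrow\omega_c$. By (11), the configuration must nevertheless reach $\rho>\eta$ somewhere. The modulation thus disappears through the dilution of structures of finite amplitude, as in a commensurate-incommensurate transition.

## 6. Position of the transition and of the tricritical point

It remains to prove the upper bound in (4). Let $D\ge3$ and $\omega=\frac{\pi^2}{16}\frac D{D-1}$. It suffices to exhibit an admissible function, since its odd extension across the axes calibrates all real paths. With $r=\sqrt u$, take

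$$F=\tfrac12\big[pq+\chi(r)f(\psi)\big],\qquad\chi=\min(1,\sqrt3\,r),\qquad f=\tfrac\pi2(1-\cos\psi)-\psi .$$

In terms of $a=\frac\pi2\sin\psi$, condition (14) reads

$$\big[r+\chi(a-1)/r\big]^2+\chi_r^2f^2\le\frac D{D-1}\,ua^2+Dy^2.\tag{23}$$

**The region $u\ge1/3$.** After multiplication by $u$, the left side becomes $[ua-(1-a)y]^2$. By the Cauchy-Schwarz inequality, this is at most $\frac D{D-1}u^2a^2+D(1-a)^2y^2$. That suffices if $u\ge1$ or $a\ge1$, since then $(1-a)^2\le u$. If $u<1$ and $a<1$, the square is at most $u^2a^2+y^2$, which suffices because $Du\ge1$.

**The region $u<1/3$.** Here the right side of (23) increases with $D$, so we may set $D=3$. Put $t=1-r/\sqrt3\le y$. It is enough to prove $(a-t)^2+f^2\le ua^2/2+t^2$, that is,

$$a(1-u/2)+f^2/a\le2t.\tag{24}$$

The function $f$ is convex and vanishes at $0$ and $\pi/2$. Hence $|f|\le\psi\le a$, and also

$$f^2\le(\tfrac\pi2-1)^2(\tfrac\pi2-\psi)^2\le0.52\,(\tfrac\pi2-a).$$

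Using the first estimate for $a\le2/3$ and the second otherwise gives $f^2\le\frac56a(\frac\pi2-a)$. The left side of (24) is then at most $\frac\pi2(1-r^2/2)$. This is smaller than $2-2r/\sqrt3$ for $r\le1/\sqrt3$, which proves (4).

**The tricritical point.** Since $L$ is affine and non-decreasing in $(D,\omega)$, the function $\omega_c(D)$ is convex and non-increasing. So $\sqrt D-1-\sqrt{\omega_c}$ is continuous and strictly increasing, and has a single zero $D_t$.

By (6), $D_t\ge(1+\pi/4)^2>3$, so $D_t$ is independent of $S$. At $D=3.7$, Eq. (4) gives $1+\sqrt{\omega_c}<1.920<\sqrt D$. In physical units,

$$6.37\,E_r<g_{dd}n_t<7.4\,E_r,\qquad\sqrt{\hbar\Omega_t}=\sqrt{2g_{dd}n_t}-2\sqrt{E_r}.$$

## 7. Conclusions and perspectives

For $g_{ss}n>2E_r$, the order of the transition out of the zero-momentum phase is fixed by the exact criterion (3). For any positive ratio $g_{ss}/g_{dd}$, the transition is continuous once $n$ exceeds both $2E_r/g_{ss}$ and $7.4E_r/g_{dd}$. The jump predicted there by the two-plane-wave ansatz comes from the truncation, which cannot describe widely separated walls. The same truncation gives the limit $2E_r$ for $\hbar\Omega_c$, while the exact limit is $\pi^2E_r/4\simeq2.47E_r$.

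The tricritical point lies inside the region covered by our proofs when $g_{ss}/g_{dd}\ge0.32$. Reaching it calls for a tunable interspecies interaction and a small recoil energy, obtained for instance with a small angle between the Raman beams.

Several questions remain open. We have bracketed $D_t$ but have not found it in closed form. Section 4 uses only $\omega_c+S>1$, whereas the proof of continuity needs $S>1$, so it does not cover the part of the direct transition line with $S\le1$. The effects of quantum and thermal fluctuations, and the behaviour of the crystal Goldstone mode near the continuous transition, also deserve study.
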